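\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{d\mathrm{v}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{On positivity of Schur forms \\ and tensor powers of the curvature.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textbf{Abstract.}
We give a short proof of Finski's theorem that the Schur forms of a Nakano positive or dual Nakano positive vector bundle are positive. Paired with a test form, a Schur form of degree $k$ is a sum of values of the $k$-th tensor power of the curvature on non-zero tensors, and a tensor power of a positive definite Hermitian form is positive definite. The only input is the classical description of Schur polynomials as traces, of which we include an elementary proof.

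The same description reduces Griffiths' positivity question in degree $k$ to the top Chern form in rank $k$. This reproves, degree by degree, Finski's reformulation of that question in terms of mixed discriminants.

\tableofcontents

\section{Introduction}

The purpose of this note is to prove the positivity of Schur forms of (dual) Nakano positive vector bundles by one computation in linear algebra.

Throughout, $(E, h^E)$ is a holomorphic Hermitian vector bundle of rank $r$, with Chern curvature $R^E$, on a complex manifold $X$ of dimension $n$. For an $r \times r$ matrix $A$ with entries in a commutative $\comp$-algebra, define $c_i(A)$, $i \in \mathbb{Z}$, by $\det(\Id + tA) = \sum_i c_i(A) t^i$. Forms of even degree commute, and the Chern forms are $c_i(E, h^E) := c_i(\imun R^E / 2\pi)$.

For $k \geq 1$, let $\Lambda(k, r)$ be the set of integer sequences $r \geq a_1 \geq \cdots \geq a_k \geq 0$ with sum $k$. The \textit{Schur polynomial} of $a \in \Lambda(k, r)$ is
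\begin{equation}\label{eq_schur}
	P_a(c) = \det(c_{a_i - i + j})_{i, j = 1}^{k},
\end{equation}
and the $(k, k)$-form $P_a(c(E, h^E))$ is called a \textit{Schur form} of degree $k$.

A $(k, k)$-form $\alpha$ is \textit{positive} (resp. \textit{non-negative}) if, at each point, $\alpha \wedge (\imun)^{(n-k)^2} \beta \wedge \overline{\beta}$ is a positive (resp. non-negative) volume form for every $(n-k, 0)$-covector $\beta \neq 0$. It is \textit{weakly-positive} if it restricts to a positive volume form on every complex tangent $k$-plane.

Fulton-Lazarsfeld \cite{FL} showed that Schur classes of ample vector bundles are numerically positive. Griffiths \cite[p. 247]{Griffiths} had asked for a pointwise statement, which in the formulation of \cite{Finski} reads: are the Schur forms of a Griffiths positive vector bundle weakly-positive? Under stronger curvature assumptions, recalled in Section \ref{sect_defs}, Finski obtained the following answer, which is the theorem we reprove.

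\begin{thm}[{Finski \cite[Theorem 1.1]{Finski}}]\label{thm_main}
	Let $k \leq n$ and $a \in \Lambda(k, r)$. If $(E, h^E)$ is Nakano positive or dual Nakano positive, then $P_a(c(E, h^E))$ is positive. If $(E, h^E)$ is Nakano non-negative or dual Nakano non-negative, then $P_a(c(E, h^E))$ is non-negative.
\end{thm}

Our proof consists of the identity
\begin{equation}\label{eq_main}
	P_a(c(E, h^E)) \wedge (\imun)^{(n-k)^2} \beta \wedge \overline{\beta}
	=
	\sum_{s = 1}^{d} N^{\otimes k}(u \otimes w_s) \cdot \dv.
\end{equation}
Here $N$ is the Hermitian form which the hypothesis declares to be positive, $u$ is the tensor of coefficients of $\beta$, the $w_s$ are $d \geq 1$ unit tensors depending only on $a$ and $r$, and $\dv$ is a positive volume form. The identity also gives a sharp lower bound, see Remark \ref{rem_bound}.

The method applies to the second theorem of \cite{Finski} as well. A linear map $H : M_k(\comp) \to M_k(\comp)$ is \textit{positive} if $H(B)$ is positive definite for every positive semidefinite $B \neq 0$. Let $H_{ij}$ be the image of the $(i, j)$-th matrix unit. Written in coordinates, Finski's \textit{double mixed discriminant} of $H$ is
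\begin{equation}\label{eq_dmd}
	{\rm D}(H) := \frac{1}{(k!)^2} \sum_{\sigma, \tau, \rho, \kappa \in S_k} \sgn(\sigma \tau \rho \kappa) \prod_{l = 1}^{k} (H_{\sigma(l) \tau(l)})_{\rho(l) \kappa(l)}.
\end{equation}

\begin{thm}\label{thm_gr}
	For each $k \geq 1$, statements a) and b) below are equivalent.

	a) ${\rm D}(H) > 0$ for every positive map $H : M_k(\comp) \to M_k(\comp)$.

	b) All Schur forms of degree $k$ are weakly-positive for Griffiths positive vector bundles of any rank on manifolds of any dimension $n \geq k$.
\end{thm}

\begin{rem}
	In \cite[Theorem 1.3]{Finski}, the equivalence is proved for all $k$ taken together, as the reduction there passes through a bundle of rank $r(k + r)$. Statement a) holds for $k = 2$ by Griffiths \cite{Griffiths} and for $k = 3$ by Wan \cite{Wan3}, who deduced b) for $c_3$ in any rank and for all Schur forms when $r = n = 3$. By Theorem \ref{thm_gr}, b) holds in full for $k \leq 3$. Du \cite{Du} showed that both statements fail for $k \geq 9$.
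\end{rem}

Let us compare our argument with the earlier ones. Non-negativity goes back to Bott-Chern \cite{BC} for Chern forms and to P. Li \cite{Li} for Schur forms, in the dual Nakano case, and to \cite[Appendix A]{Finski} in the Nakano case. These proofs factor the curvature into two matrices of $1$-forms and expand the characteristic form as a sum of squares. They leave open whether all the squares can vanish at once.

We know of two previous proofs of strict positivity. Finski \cite{Finski} lifts the Kempf-Laksov formula to differential forms, and so writes a Schur form as the pushforward, from a bundle of singular cones, of the top Chern form of a quotient bundle. Nakano positivity does not pass to quotients and needs a separate analysis. The proof of Wan \cite[Theorem 4.9]{Wan} is algebraic and is the closest to ours. He factors the curvature by Choi's theorem, characterizes strict positivity in terms of the factor, obtains a sum of squares from the Fulton-Lazarsfeld description of the Griffiths cone, and then shows that the squares do not all vanish. We use no pushforward and no factorization, and the non-vanishing step is reduced to the fact that $u \otimes w_s \neq 0$.

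The ingredients have known sources. Tensor powers of the curvature were used by Finski for the top Chern form, and for $a = (r, 0, \ldots, 0)$ the identity (\ref{eq_main}) amounts to \cite[Theorem 3.8]{Finski}. Our observation is that this step applies directly to every Schur form, once $\wedge^r E$ is replaced by a Schur module. Representation theory also underlies \cite[Appendix A]{FL}, and through it \cite{Li, Wan}; diagonalizing $N$ in (\ref{eq_main}) gives back a sum of squares of their type. Restricting a tensor power of a positive matrix to a symmetry class of tensors is a standard device in matrix analysis, see Marcus \cite{Marcus} and Lin-Sra \cite{LinSra}. For determinants, the passage from Nakano to dual Nakano positivity by transposition appears in Chen \cite{Chen}, cf. also \cite[\S 3.3]{Finski}.

The plan is the following. Section \ref{sect_main} contains the proof of Theorem \ref{thm_main}, and Section \ref{sect_gr} that of Theorem \ref{thm_gr}. Appendix \ref{sect_app} proves the one textbook result quoted in Section \ref{sect_main}; a reader who knows that result can skip it.

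\medskip
\noindent
\textbf{Notation.}
Tensor products of the spaces $\comp^n$, $\comp^r$ carry their standard Hermitian products. The multi-indices $I = (i_1, \ldots, i_k)$, $J = (j_1, \ldots, j_k)$ run over all of $\{1, \ldots, n\}^k$, and $L = (\lambda_1, \ldots, \lambda_k)$, $M = (\mu_1, \ldots, \mu_k)$ over all of $\{1, \ldots, r\}^k$. We write $dz_I := dz_{i_1} \wedge \ldots \wedge dz_{i_k}$.

\section{Schur forms of (dual) Nakano positive vector bundles}\label{sect_main}

This section is devoted to Theorem \ref{thm_main}. We recall the definitions in Section \ref{sect_defs} and give the proof in Section \ref{sect_proof}.

\subsection{Positivity conditions for the curvature matrix}\label{sect_defs}

Fix $x \in X$, holomorphic coordinates $z_1, \ldots, z_n$ near $x$ and an orthonormal basis of $E_x$. Let $\Theta$ be the matrix of $\imun R^E_x / 2 \pi$ in this basis. Its coefficients define a Hermitian form $N$ on $\comp^n \otimes \comp^r$:
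\begin{equation}\label{eq_theta}
	\Theta_{\mu \lambda} = \sum_{i, j} c_{ij \lambda \mu} \imun dz_i \wedge d\overline{z}_j,
	\qquad
	N(\tau) := \sum_{i, j, \lambda, \mu} c_{ij \lambda \mu} \tau_{i \lambda} \overline{\tau_{j \mu}}.
\end{equation}
The matrix $\Theta$ is \textit{Nakano positive} (resp. \textit{non-negative}) if $N$ is positive definite (resp. semidefinite). It is \textit{dual Nakano positive} (resp. \textit{non-negative}) if its transpose $\Theta^T$, whose coefficients are $c_{ij \mu \lambda}$, is Nakano positive (resp. non-negative). It is \textit{Griffiths positive} if $N(v \otimes \xi) > 0$ for all non-zero $v \in \comp^n$, $\xi \in \comp^r$, that is, if $\scal{\Theta \xi}{\xi}$ is a positive $(1, 1)$-form for all $\xi \neq 0$. The bundle $(E, h^E)$ has one of these properties if $\Theta$ has it at every $x$.

\subsection{Tensor powers of the curvature, a proof of Theorem \ref{thm_main}}\label{sect_proof}

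We use the following classical fact.

\begin{thm}[{Schur, see \cite[Theorem 6.3 and (A.6)]{FH}}]\label{thm_schur}
	For any $a \in \Lambda(k, r)$, there is a non-zero subspace $W_a \subset (\comp^r)^{\otimes k}$ such that for all $A \in M_r(\comp)$, the operator $A^{\otimes k}$ preserves $W_a$ and
	\begin{equation}\label{eq_trace}
		P_a(c(A)) = \Tr \big[ A^{\otimes k}|_{W_a} \big].
	\end{equation}
\end{thm}

One can take for $W_a$ the Schur module of the conjugate partition $a^T$. It is non-zero because $a^T$ has $a_1 \leq r$ non-zero parts.

\begin{proof}[Proof of Theorem \ref{thm_main}]
	We work at a point $x$, in the notation (\ref{eq_theta}). Since $c_i(\Theta^T) = c_i(\Theta)$, we may replace $\Theta$ by $\Theta^T$ in the dual Nakano case. So in both cases $N$ is positive definite (resp. semidefinite).

	Let $w_1, \ldots, w_d$, $d \geq 1$, be an orthonormal basis of $W_a$. By (\ref{eq_trace}), we have $P_a(c(A)) = \sum_s \scal{A^{\otimes k} w_s}{w_s}$. This is an identity of polynomials in the entries of $A$, so we may substitute the commuting entries of $\Theta$:
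	\begin{equation}\label{eq_subst}
		P_a(c(\Theta)) = \sum_{s = 1}^{d} \sum_{L, M} w_{s, L} \overline{w_{s, M}} \cdot \Theta_{\mu_1 \lambda_1} \wedge \ldots \wedge \Theta_{\mu_k \lambda_k}.
	\end{equation}

	Let $\beta \neq 0$ be an $(n-k, 0)$-covector. Define $u = (u_I) \in (\comp^n)^{\otimes k}$ by
	\begin{equation}
		dz_I \wedge \beta = u_I \cdot dz_1 \wedge \ldots \wedge dz_n.
	\end{equation}
	Up to sign, every coefficient of $\beta$ is one of the $u_I$, so $u \neq 0$. Put $\dv := \bigwedge_{i = 1}^{n} \imun dz_i \wedge d\overline{z}_i$. We have $\bigwedge_{l} \imun dz_{i_l} \wedge d\overline{z}_{j_l} = (\imun)^{k^2} dz_I \wedge d\overline{z}_J$, and moving $\beta$ across $d\overline{z}_J$ gives the factor $(\imun)^{2k(n-k)}$. Hence
	\begin{multline}\label{eq_sign}
		\Big( \bigwedge_{l = 1}^{k} \imun dz_{i_l} \wedge d\overline{z}_{j_l} \Big) \wedge (\imun)^{(n-k)^2} \beta \wedge \overline{\beta}
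		\\
		= (\imun)^{n^2} (dz_I \wedge \beta) \wedge \overline{(dz_J \wedge \beta)}
		= u_I \overline{u_J} \cdot \dv.
	\end{multline}
	Combining (\ref{eq_theta}), (\ref{eq_subst}) and (\ref{eq_sign}), we get
	\begin{equation}\label{eq_final}
		P_a(c(\Theta)) \wedge (\imun)^{(n-k)^2} \beta \wedge \overline{\beta}
		=
		\sum_{s = 1}^{d} \sum_{I, J, L, M} \Big( \prod_{l = 1}^{k} c_{i_l j_l \lambda_l \mu_l} \Big) u_I w_{s, L} \, \overline{u_J w_{s, M}} \cdot \dv.
	\end{equation}
	The inner sum is the value on $u \otimes w_s$ of the Hermitian form $N^{\otimes k}$ on $(\comp^n \otimes \comp^r)^{\otimes k} \simeq (\comp^n)^{\otimes k} \otimes (\comp^r)^{\otimes k}$. This is (\ref{eq_main}). The eigenvalues of $N^{\otimes k}$ are products of $k$ eigenvalues of $N$, so $N^{\otimes k}$ is positive definite (resp. semidefinite). As $u \otimes w_s \neq 0$, each of the $d$ terms is positive (resp. non-negative).
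\end{proof}

\begin{rem}\label{rem_bound}
	Suppose that $\Theta - \omega \cdot \Id$ is (dual) Nakano non-negative for a positive $(1, 1)$-form $\omega$. In coordinates with $\omega = \sum \imun dz_i \wedge d\overline{z}_i$ at $x$, the eigenvalues of the form $N$ in the proof are at least $1$. So (\ref{eq_final}) is at least $d \, |u|^2 \dv$. By (\ref{eq_sign}), $|u|^2 \dv = \omega^k \wedge (\imun)^{(n-k)^2} \beta \wedge \overline{\beta}$. Thus the form
	\begin{equation}
		P_a(c(E, h^E)) - \dim W_a \cdot \omega^k
	\end{equation}
	is non-negative. It vanishes when $\Theta = \omega \cdot \Id$, so the constant is optimal.
\end{rem}

\section{Reduction to the top Chern form, a proof of Theorem \ref{thm_gr}}\label{sect_gr}

In this section we write a Schur form of degree $k$ as an average of determinants of size $k$, and deduce Theorem \ref{thm_gr}. For a single Chern form, the sum of principal minors plays this role in Wan \cite{Wan3}.

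Denote by $A_{[m]}$ the upper left $m \times m$ block of a matrix $A$, with $\det A_{[0]} := 1$, and by $dg$ the Haar probability measure on $U(r)$. The next formula is classical in the theory of spherical polynomials, cf. \cite[Chapter XI]{FK}. We recall its proof at the end of the section.

\begin{lem}\label{lem_aver}
	For $a \in \Lambda(k, r)$ and $A \in M_r(\comp)$, we have
	\begin{equation}\label{eq_aver}
		P_a(c(A)) = \dim W_a \cdot \int_{U(r)} \prod_{i = 1}^{k} \det (g^{-1} A g)_{[a_i]} \, dg.
	\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_gr}]
	We first recall the dictionary of \cite[\S\S 2.2, 3.3]{Finski}. Any $k \times k$ matrix of $(1, 1)$-covectors on $\comp^k$ equals $\Theta_H := \sum H_{ij} \imun dz_i \wedge d\overline{z}_j$ for a unique linear map $H : M_k(\comp) \to M_k(\comp)$. For this matrix, $N(v \otimes \xi) = \scal{H(v v^*) \xi}{\xi}$. Positive semidefinite matrices are sums of matrices $v v^*$, so $H$ is positive exactly when $\Theta_H$ is Griffiths positive. Moreover, by (\ref{eq_dmd}) and by (\ref{eq_sign}) for $n = k$, $\beta = 1$,
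	\begin{equation}\label{eq_det}
		\det \Theta_H = \frac{1}{k!} \sum_{\rho, \kappa \in S_k} \sgn(\rho \kappa) \bigwedge_{l = 1}^{k} (\Theta_H)_{\rho(l) \kappa(l)} = k! \cdot {\rm D}(H) \cdot \dv.
	\end{equation}

	Assume b), and let $H$ be positive. Near $0 \in \comp^k$, the matrix $\Id - 2 \pi H(z z^*)$ defines a metric on the trivial bundle of rank $k$, with $\Theta = \Theta_H$ at $0$. By continuity, this metric is Griffiths positive near $0$. Its top Chern form is the Schur form of $(k, 0, \ldots, 0)$, so ${\rm D}(H) > 0$ by b) and (\ref{eq_det}).

	Assume a). Let $(E, h^E)$ be Griffiths positive, and let $\Theta$ be the restriction of its curvature matrix to a complex $k$-plane $Y \subset T_x X$. For $g \in U(r)$, let $\Theta^g$ be the block diagonal matrix with blocks $(g^{-1} \Theta g)_{[a_i]}$, $a_i > 0$. Its size is $\sum a_i = k$. Since $\scal{g^{-1} \Theta g \xi}{\xi} = \scal{\Theta g \xi}{g \xi}$, each block is Griffiths positive, and hence so is $\Theta^g$. By a) and (\ref{eq_det}), $\det \Theta^g$ is a positive volume form on $Y$. Substituting $\Theta$ in the polynomial identity (\ref{eq_aver}), we obtain
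	\[
		P_a(c(E, h^E))|_Y = \dim W_a \cdot \int_{U(r)} \det \Theta^g \, dg > 0. \qedhere
	\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_aver}]
	Let $e_1, \ldots, e_r$ be the standard basis of $\comp^r$, and put
	\[
		\epsilon_m := \frac{1}{\sqrt{m!}} \sum_{\sigma \in S_m} \sgn(\sigma) \, e_{\sigma(1)} \otimes \cdots \otimes e_{\sigma(m)},
		\qquad
		w := \epsilon_{a_1} \otimes \cdots \otimes \epsilon_{a_k},
	\]
	where $\epsilon_0 := 1$. Then $|w| = 1$ and $\scal{A^{\otimes k} w}{w} = \prod_i \det A_{[a_i]}$. The tensor $w$ is a common eigenvector of the upper triangular matrices, of weight $a^T$. It therefore generates an irreducible representation of $GL_r(\comp)$ isomorphic to the Schur module of $a^T$, see \cite[\S\S 14.1, 15.3, 15.5]{FH}. We take this representation for $W_a$. It remains irreducible under the Zariski dense subgroup $U(r)$.

	By Schur's lemma, the average over $g \in U(r)$ of the orthogonal projections of $W_a$ onto the lines $\comp \cdot g^{\otimes k} w$ is a scalar operator. Its trace is $1$, so the scalar is $1 / \dim W_a$. Composing with $A^{\otimes k}$ and taking the trace, we get
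	\[
		\Tr \big[ A^{\otimes k}|_{W_a} \big] = \dim W_a \cdot \int_{U(r)} \scal{(g^{-1} A g)^{\otimes k} w}{w} \, dg,
	\]
	which is (\ref{eq_aver}) by (\ref{eq_trace}).
\end{proof}

\appendix
\section{An elementary proof of Theorem \ref{thm_schur}}\label{sect_app}

Here we derive Theorem \ref{thm_schur} directly from the determinant (\ref{eq_schur}), so that Theorem \ref{thm_main} depends on no outside result. The argument adapts the Casimir operator proof of the Weyl character formula; compare the description of symmetric polynomials as eigenfunctions in \cite[Chapter VI]{Macdonald}.

For $b \in \Lambda(k, r)$, we view $P_b := P_b(c(A))$ and $C_b := c_{b_1}(A) \cdots c_{b_k}(A)$ as polynomials in $A \in M_r(\comp)$. If a subspace $W \subset (\comp^r)^{\otimes k}$ is preserved by all $A^{\otimes k}$, we put $\chi_W := \Tr[A^{\otimes k}|_W]$.

Let $\Omega$ be the sum of all transpositions of two factors of $(\comp^r)^{\otimes k}$. It is self-adjoint, and it commutes with $A^{\otimes k}$ and with all permutations of the factors. Consider also
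\begin{equation}
	\mathcal{L} := \frac{1}{2} \sum_{\lambda, \mu, \nu, \rho} A_{\lambda \rho} A_{\nu \mu} \frac{\partial^2}{\partial A_{\lambda \mu} \partial A_{\nu \rho}}.
\end{equation}
This operator sends $A_{\lambda_1 \mu_1} \cdots A_{\lambda_k \mu_k}$ to the sum, over $p < q$, of the monomials obtained by exchanging $\mu_p$ and $\mu_q$. In other words, $\mathcal{L}(A^{\otimes k}) = A^{\otimes k} \Omega$, entry by entry. Hence, for a scalar $\theta$,
\begin{equation}\label{eq_eigen}
	\Omega|_W = \theta \cdot \Id \quad \Longrightarrow \quad \mathcal{L} \chi_W = \theta \chi_W.
\end{equation}
Set $\delta := (k-1, \ldots, 1, 0)$ and $2 \theta(b) := k(2k - 1) + |\delta|^2 - |b + \delta|^2$, where $|\cdot|$ is the Euclidean norm.

\begin{lem}\label{lem_eigen}
	For $b \in \Lambda(k, r)$, we have $\mathcal{L} P_b = \theta(b) P_b$.
\end{lem}

\begin{lem}\label{lem_triang}
	For $a \in \Lambda(k, r)$, we have $P_a \neq 0$, and $C_a - P_a$ is a linear combination of the $P_b$ with $\theta(b) < \theta(a)$.
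\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_schur}]
	The subspace $T := \wedge^{a_1} \comp^r \otimes \cdots \otimes \wedge^{a_k} \comp^r$ of $(\comp^r)^{\otimes k}$ is the image of a linear combination of permutations. It is thus preserved by $\Omega$ and by $A^{\otimes k}$, and $\chi_T = C_a$. Split $T$ into eigenspaces $T^{\theta}$ of $\Omega$. They are preserved by $A^{\otimes k}$, so $C_a = \sum_{\theta} \chi_{T^{\theta}}$. By (\ref{eq_eigen}), this is the decomposition of $C_a$ along the eigenspaces of $\mathcal{L}$. By Lemmas \ref{lem_eigen} and \ref{lem_triang}, its component of eigenvalue $\theta(a)$ is $P_a \neq 0$. So $W_a := T^{\theta(a)}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_eigen}]
	For small distinct $t_1, \ldots, t_k$, put
	\[
		F := \prod_{i = 1}^{k} \det(\Id + t_i A), \qquad
		B_i := t_i A (\Id + t_i A)^{-1}, \qquad
		D_i := t_i \frac{\partial}{\partial t_i}.
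	\]
	Applied to $\wedge^m \comp^r \subset (\comp^r)^{\otimes m}$, (\ref{eq_eigen}) gives $2 \mathcal{L} c_m = -m(m-1) c_m$. The derivative of $\log \det(\Id + tA)$ in $A_{\lambda \mu}$ is $t ((\Id + tA)^{-1})_{\mu \lambda}$. So, by the Leibniz rule,
	\[
		2 \mathcal{L} F = - \sum_i D_i (D_i - 1) F + 2 \sum_{i < j} \Tr[B_i B_j] \cdot F.
	\]
	We have $\Tr[B_i] \cdot F = D_i F$ and, by partial fractions, $B_i B_j = B_i + B_j - (t_i B_i - t_j B_j) / (t_i - t_j)$. Hence
	\[
		2 \mathcal{L} F = (2k - 1) \sum_i D_i F - \sum_i D_i^2 F - 2 \sum_{i \neq j} \frac{t_i}{t_i - t_j} D_i F.
	\]
	The Vandermonde determinant $\Delta := \det(t_i^{k - j}) = \prod_{i < j} (t_i - t_j)$ satisfies $D_i \Delta = \Delta \sum_{j \neq i} t_i / (t_i - t_j)$ and $\sum_i D_i^2 \Delta = |\delta|^2 \Delta$. Multiplying the last identity by $\Delta$, we therefore get
	\begin{equation}\label{eq_vand}
		2 \mathcal{L} (\Delta F) = (2k - 1) \Delta \sum_i D_i F + |\delta|^2 \Delta F - \sum_i D_i^2 (\Delta F).
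	\end{equation}
	The coefficient of $t^{b + \delta}$ in $\Delta F = \det \big( \sum_m c_m(A) t_i^{m + k - j} \big)_{i, j = 1}^{k}$ is $P_b$. Only the part of $F$ of degree $k$ in $t$ contributes to it, and $\sum_i D_i$ multiplies this part by $k$. The lemma follows by comparing the coefficients of $t^{b + \delta}$ in (\ref{eq_vand}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_triang}]
	In the determinant (\ref{eq_schur}), the term of $\sigma \in S_k$ is $\sgn(\sigma) c_{m_1} \cdots c_{m_k}$, where $m = a + \delta - \delta'$ and $\delta'_i := \delta_{\sigma(i)}$. The identity permutation gives $C_a$. Any other non-zero term is $\pm C_b$, where $b \in \Lambda(k, r)$ is the decreasing rearrangement of $m$. Using the rearrangement inequality twice, and $\delta' \neq \delta$, we get
	\[
		|b + \delta|^2 \geq |m + \delta|^2 = |a + \delta|^2 + 2 \scal{a + \delta}{\delta - \delta'} + |\delta - \delta'|^2 > |a + \delta|^2.
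	\]
	Thus, for every $a$, the difference $P_a - C_a$ is a linear combination of the $C_b$ with $\theta(b) < \theta(a)$. Inverting this unitriangular system gives the second claim. The first one follows too, because $c_1(A), \ldots, c_r(A)$ are algebraically independent, so that the $C_b$ are linearly independent.
\end{proof}

\end{document}
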